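\documentclass{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\g}{\mathsf{g}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ox}{\bar{x}}
\newcommand{\oz}{\bar{z}}
\newcommand{\dd}{\mathrm{d}}

\title{Enumeration of Eulerian planar graphs,\\ nowhere-zero flows and coloured polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\paragraph{Abstract:}
We solve the problem of counting labelled Eulerian planar graphs.
Their number on $n$ vertices is asymptotic to $g\,n^{-7/2}\gamma^n n!$, where $\gamma\approx 13.55$.
More generally, for every integer $q\ge2$ we find the generating function and the asymptotic number of planar graphs equipped with a nowhere-zero $\mathbb{Z}_q$-flow, and we do the same for connected, 2-connected and 3-connected planar graphs.
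The main step is a cancellation in the Potts model on planar maps: when bichromatic edges have weight $-1$, the series of coloured 3-connected graphs reduces to the uncoloured one.
By duality we obtain the asymptotic average number of proper $q$-colourings of a polyhedron with $n$ labelled faces.
For four colours its growth constant is approximately $4.12$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:introduction}

Eulerian graphs are a classical subject in graphical enumeration.
There are $2^{\binom{n-1}{2}}$ graphs on $n$ labelled vertices in which every degree is even~\cite{R62}, and Eulerian planar \emph{maps} were counted by Tutte in the early 1960's~\cite{T63}.
Planar \emph{graphs}, which come with no preferred embedding, took much longer.
Building on the work of Bender, Gao and Wormald~\cite{BGW02}, Gim\'enez and Noy~\cite{GN09} proved that their number is asymptotic to
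\begin{equation}\label{eq:GN}
	g_0\,n^{-7/2}\,\gamma_0^n\,n!,\qquad g_0>0,\quad \gamma_0\approx 27.2269.
\end{equation}
Some degree restrictions can also be handled, notably those defining cubic~\cite{BKLM07} and 4-regular~\cite{NRR19} planar graphs.
For Eulerian graphs there are results on sparse families, such as graphs with few independent cycles~\cite{V12} and block-cactus graphs~\cite{VM14}.
To our knowledge, neither the generating function nor the growth constant of Eulerian planar graphs was known.

A second question goes back to Tutte's work on chromatic sums: how many proper colourings does a planar map have on average?
For triangulations he found a non-linear differential equation (see~\cite{T95}).
Bernardi and Bousquet-M\'elou extended his method to the Potts model on triangulations and on general maps.
Their series are algebraic when the number of colours is of the form $2+2\cos(j\pi/m)\ne0,4$~\cite{BBM11}, and in general they are given by a differential system~\cite{BBM17}.
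We show that for \emph{polyhedra counted by faces} the chromatic sum is an elementary function, for any number of colours.
The two questions are instances of one problem about flows.

Let us fix the terminology.
The graphs we count are simple and have vertex set $\{1,\dots,n\}$.
A graph is \emph{Eulerian} if all its degrees are even; we do not require it to be connected.
A \emph{map} is a connected multigraph embedded in the oriented sphere, and is rooted at a corner or, equivalently if it has edges, at a directed edge.
The \emph{flow polynomial} $F_\g(q)$ of a multigraph $\g$ is the number of nowhere-zero $\mathbb{Z}_q$-flows on any fixed orientation of $\g$~\cite{T54}.
It is multiplicative over components and blocks, and $F_\g=F_{\g/e}-F_{\g\backslash e}$ if the edge $e$ is not a loop.
Moreover $F_\g(2)$ is $1$ if $\g$ is Eulerian and $0$ otherwise, and if $\g$ is a map then $qF_\g(q)$ is the number of proper $q$-colourings of its dual.
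Expressing conservation at each vertex as a sum over the characters of $\mathbb{Z}_q$ gives
\begin{equation}\label{eq:flow}
	F_\g(q)=q^{-|V(\g)|}\sum_{c\colon V(\g)\to\{1,\dots,q\}}\ \prod_{ab\in E(\g)}\big(q\,\delta_{c(a),c(b)}-1\big).
\end{equation}

We next recall how planar graphs are counted.
Let $H(x,z)$ be the series of rooted 3-connected maps, where $x$ marks vertices and $z$ marks edges, except for the root edge and its two ends.
Mullin and Schellenberg~\cite{MS68} (see also~\cite[Section 2]{GN09}) proved that
\begin{equation}\label{eq:MS}
	H=z\left(\frac1{1+xz}+\frac1{1+z}-1-\frac{(1+u)^2(1+v)^2}{(1+u+v)^3}\right),
	\qquad u=xz(1+v)^2,\quad v=z(1+u)^2.
\end{equation}
By Whitney's theorem a 3-connected planar graph has exactly two embeddings in the oriented sphere, so the exponential series $T(x,z)$ of these graphs satisfies $T_z=x^2H/4$.
A \emph{network} is a graph with two ordered unlabelled poles which is either the edge joining them, or becomes 2-connected and planar when that edge is included.
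If $y$ marks edges, the series $D$ of networks and the series $B$ of planar blocks (the single edge included) satisfy~\cite{W82,BGW02}
\begin{equation}\label{eq:walsh}
	1+D=(1+y)\exp\left(\frac{xD^2}{1+xD}+\frac{H(x,D)}2\right),
	\qquad B_y=\frac{x^2}2\,\frac{1+D}{1+y}.
\end{equation}
Finally, the series $C$ and $G$ of connected and arbitrary planar graphs are given by
\begin{equation}\label{eq:blocks}
	xC'(x)=x\exp B'\big(xC'(x)\big),\qquad G(x)=\exp C(x).
\end{equation}

\paragraph{From planar graphs to flows.}

Equations~\eqref{eq:blocks} remain valid when each graph is weighted by $F_\g(q)$, but Equations~\eqref{eq:walsh} do not.
For instance, building a triangle on each edge of $K_4$ gives an Eulerian graph with a 3-connected component that is not Eulerian.
In view of~\eqref{eq:flow} we work with graphs whose vertices are coloured arbitrarily, and keep track of the colours of the poles of a network.
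For two colours, such a refinement of the decomposition of maps was used by Noy, Requil\'e and Ru\'e~\cite{NRR22}, together with the solution of the Ising model from~\cite{BBM11}, to count rooted 3-connected bipartite maps by edges.
Their series is algebraic of degree 26.

In our case there is no need to solve the Potts model.
In~\eqref{eq:flow} an edge whose ends have different colours has weight $-1$.
We prove in Section~\ref{sec:counting} that at this value, once parallel edges are grouped together, the other colours act on a monochromatic component only through a weight on its faces.
Euler's formula then absorbs this weight, and everything is expressed in terms of~\eqref{eq:MS}.
For example, the exponential series of 3-connected Eulerian planar graphs, given in closed form by~\eqref{eq:Psi} and~\eqref{eq:That} below, begins
\begin{equation*}
	\frac{1}{48}\,x^6+\frac{5}{48}\,x^8+\cdots.
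\end{equation*}
The first term is the octahedron, with 48 automorphisms.
The second is $1/16+1/24$, and comes from the square antiprism and the hexagonal bipyramid.

Our main result is the following.

\begin{theorem}\label{th:main}
	Let $q\ge2$ be an integer.
	Let $g_n$, $c_n$ and $b_n$ be the sums of $F_\g(q)$ over the arbitrary, connected and 2-connected planar graphs $\g$ with $n$ vertices, respectively.
	Then
	\begin{equation*}
		g_n\sim g\,n^{-7/2}\gamma^n n!,\qquad c_n\sim c\,n^{-7/2}\gamma^n n!,\qquad b_n\sim b\,n^{-7/2}R^{-n}n!
		\qquad\text{as } n\to\infty,
	\end{equation*}
	where $g,c,b>0$ depend on $q$, and $R$ and $\gamma$ are determined by the elementary equations~\eqref{eq:rho} and~\eqref{eq:constants}.
	For $q=2$ these are the numbers of Eulerian planar graphs, and $\gamma\approx13.55$.
\end{theorem}

\noindent
Comparing with~\eqref{eq:GN}, the expected number of nowhere-zero $\mathbb{Z}_q$-flows in a random planar graph is asymptotic to a constant times $(\gamma/\gamma_0)^n$.
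For $q=2$ this is the probability of being Eulerian, and $\gamma/\gamma_0\approx0.4977$ is slightly smaller than the rate $1/2$ for unrestricted graphs.
In the 3-connected case the growth constant is algebraic.

\begin{theorem}\label{th:polyhedra}
	Let $q\ge2$ be an integer, and let $t_n$ be the sum of $F_\g(q)$ over the 3-connected planar graphs $\g$ with $n$ vertices.
	Then
	\begin{equation*}
		t_n\sim \alpha\,n^{-7/2}\sigma^{-n}n!\qquad\text{as } n\to\infty,
	\end{equation*}
	where $\alpha>0$ depends on $q$, $\sigma=\tau^2(\tau+3)/16$, and $\tau$ is the smallest positive root of
	\begin{equation*}
		(q-1)\,\tau(\tau+4)(16-3\tau^2-\tau^3)=48.
	\end{equation*}
\end{theorem}

\noindent
The number of 3-connected planar graphs satisfies an estimate of the same form, with growth constant $\sigma_0^{-1}=16(17+7\sqrt7)/27$ (see~\cite{BG11}).
Their duals are the combinatorial types of convex polyhedra with $n$ labelled faces.
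Hence the average number of proper vertex $q$-colourings of such a polyhedron is asymptotic to a positive constant times $(\sigma_0/\sigma)^n$.
The ratio $\sigma_0/\sigma$ is approximately $1.81$ for three colours and $4.12$ for four colours.

The following table collects the growth constants for small $q$.
Decimal values are given for illustration only and play no part in the proofs.
\begin{center}
{
	\renewcommand{\arraystretch}{1.3}
	\begin{tabular}{l|ccc}
		Planar graphs & Arbitrary & 2-connected & 3-connected \\
		\hline
		Unweighted & 27.23 & 26.18 & 21.05 \\
		Eulerian & 13.55 & 13.51 & 8.22 \\
		With a nowhere-zero $\mathbb{Z}_3$-flow & 46.43 & 46.41 & 38.11 \\
		With a nowhere-zero $\mathbb{Z}_4$-flow & 98.28 & 98.27 & 86.72
	\end{tabular}
}
\end{center}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Counting planar graphs with a nowhere-zero flow}\label{sec:counting}

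We start with the cancellation for general maps, transfer it to 3-connected maps, and then pass from maps to graphs.
A \emph{colouring} always uses the colours $1,\dots,q$ and need not be proper.
A vertex of colour $i$ has weight $x_i$, and we set
\begin{equation*}
	f_i=1-\sum_{j\ne i}x_j.
\end{equation*}

\subsection{Counting coloured maps}

In a coloured map, give weight $\nu_i$ to each edge with both ends of colour $i$ (loops included), and weight $\beta=y/(1+y)$ to each bichromatic edge.
Let $M_i$ be the series of coloured maps rooted at a corner of a vertex of colour $i$, where this vertex has no weight and the map with no edges is included.
Let $A_i$ be the series of coloured maps rooted at a non-loop edge with both ends of colour $i$, where this edge and its ends have no weight.
We write $M(x,\nu)$ and $A(x,\nu)$ for the same series when there is only one colour.

All these are power series in $y$, the $x_i$ and the $\nu_i$.
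Those lying in the subring
\begin{equation*}
	\mathcal{R}=\mathbb{Q}[y][[x_1,\dots,x_q,\nu_1,\dots,\nu_q]]
\end{equation*}
can be evaluated at $y=-1$.

\begin{lemma}\label{lem:cancellation}
	The series $M_i$ and $A_i$ belong to $\mathcal{R}$, and at $y=-1$
	\begin{equation*}
		M_i=f_i\,M(x_i/f_i,\,f_i\nu_i),\qquad A_i=f_i\,A(x_i/f_i,\,f_i\nu_i).
	\end{equation*}
\end{lemma}

\begin{proof}
Call two distinct bichromatic edges \emph{twins} if they bound a face of degree two, and call the classes of the equivalence relation this generates \emph{bundles}.
A \emph{dipole} is a map made only of two vertices of different colours and one or more edges between them.
In any other map each bundle is linearly ordered, and collapsing each bundle to one edge gives a map without twins that is not a dipole.
The original map is recovered from the sizes of the bundles, and the total weight of a bundle is $\sum_{k\ge1}\beta^k=y$.
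In a map without twins and with at least two edges, every face of degree at most two is incident with a monochromatic edge.
By Euler's formula, only finitely many such maps have given numbers of vertices and monochromatic edges.

Call a \emph{filling} a coloured map rooted at a corner of an unweighted vertex $o$ of colour $i$, all of whose incident edges are bichromatic.
Let $\Phi(s)$ be the series of fillings, where $s$ marks the degree of $o$, and let $Y=\beta s/(1-\beta s)$.
The filling with no edges contributes $1$, and the dipoles contribute $(1-f_i)Y$.
Regard any other filling as rooted at the edge following the root corner around $o$.
The bundle containing this edge contributes $\sum_{k\ge1}k(\beta s)^k=Y(1+Y)$, since the root can be any of its edges.
The other bundles at $o$ contribute $Y$ each, and the remaining bundles contribute $y$ each.
Therefore
\begin{equation}\label{eq:fillings}
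	\Phi(s)=1+(1-f_i)Y+(1+Y)\,\Pi,
\end{equation}
where $\Pi$ is a series in the $x_j$ and $\nu_j$ whose coefficients are polynomials in $y$ and $Y$.

Now take a map counted by $M_i$ or $A_i$.
Its \emph{cluster} is the component of the root vertex in the subgraph of monochromatic edges; it is a rooted map of colour $i$.
The boundary of each face of the cluster is divided into $k\ge1$ \emph{sectors}, namely its corners.
In the case of $M_i$ the root splits one corner into two sectors, and if the cluster has no edges there is a single sector, beginning and ending at the root.
Since rooted maps have no symmetries, we can fix a first sector in each face.
Shrinking the boundary of the face to a vertex $o$ turns its content into a filling, rooted at the beginning of the first sector.
Conversely, if $o$ has degree $m$, its edges can be distributed in order among the sectors in $\binom{m+k-1}{k-1}$ ways.
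So the faces are filled independently, and a face with $k$ sectors has weight
\begin{equation*}
	W_k=\sum_{m\ge0}\binom{m+k-1}{k-1}[s^m]\Phi(s)
	=\prod_{j=1}^{k-1}\Big(1+\frac{\theta}{j}\Big)\,\Phi(s)\Big|_{s=1},
	\qquad\text{where }\ \theta=s\frac{\partial}{\partial s}=Y(1+Y)\frac{\partial}{\partial Y}.
\end{equation*}
The operator $\theta$ sends each polynomial in $Y$ to a multiple of $1+Y$, and $Y=y$ when $s=1$.
By~\eqref{eq:fillings} we have $W_k\in\mathcal{R}$, and $W_k=f_i$ at $y=-1$, whatever the value of $k$.

It follows that $M_i,A_i\in\mathcal{R}$, and that at $y=-1$ they count maps of colour $i$ with an extra weight $f_i$ per face.
A map with $n$ vertices and $m$ edges has $1-(n-1)+m=1-(n-2)+(m-1)$ faces, which gives the two formulas.
\end{proof}

\subsection{Counting coloured 3-connected graphs}

\paragraph{The uncoloured series.}

It is convenient to add the contribution of series compositions to that of 3-connected maps.
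Let
\begin{equation*}
	L(w)=\frac12\Big(\log(1+w)-w+\frac{w^2}2\Big),\qquad
	K(x,z)=\frac{xz^2}{1+xz}+H(x,z),\qquad
	\Psi(x,z)=2T(x,z)+L(xz).
\end{equation*}
Both $K$ and $\Psi$ lie in $\mathbb{Q}[z][[x]]$, they vanish at $z=0$, and $\Psi_z=x^2K/2$.
Writing $P=1+u+v$, Equation~\eqref{eq:MS} becomes
\begin{equation}\label{eq:K}
	K=\frac{z}{1+z}-E,\qquad E=\frac{v(1+v)^2}{P^3}=\frac{uv}{xzP^3}.
\end{equation}
Logarithmic differentiation of the equations for $u$ and $v$ shows that
$P\,\dd\log(uv/P^3)=(1+v)\,\dd\log(xz)+(1+u)\,\dd\log z$, that is,
\begin{equation}\label{eq:dE}
	zE_z=\frac{E}{P},\qquad xE_x=-\frac{uE}{P}.
\end{equation}

The function $\Psi$ is elementary~\cite{GN09}, and we need it in a particular form.
Let $\Delta=1-3x\eta^2-x(1+x)\eta^3$, and define $\eta=z+O(x)\in\mathbb{Q}[z][[x]]$ by $z=\eta\Delta/(1-x\eta^2)^2$.
Then $u=x\eta(1+\eta)^2/\Delta$ and $v=\eta(1+x\eta)^2/\Delta$ solve the system in~\eqref{eq:MS}, because with these values
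\begin{equation*}
	1+u=\frac{(1+x\eta)(1-x\eta^2)}{\Delta},\qquad
	1+v=\frac{(1+\eta)(1-x\eta^2)}{\Delta},\qquad
	P=\frac{(1+\eta)(1+x\eta)}{\Delta}.
\end{equation*}
In particular $\eta=v(1+v)/((1+u)P)$, and
\begin{align*}
	xE\,\frac{\partial z}{\partial\eta}
	&=\frac{x\eta\,\big(1-6x\eta^2-4x(1+x)\eta^3-3x^2\eta^4\big)}{(1+\eta)(1+x\eta)(1-x\eta^2)}\\
	&=\frac{\partial}{\partial\eta}\Big((1+x)\eta+\frac32x\eta^2+2\log(1-x\eta^2)-\frac{\log(1+x\eta)}x-x\log(1+\eta)\Big).
\end{align*}
Integrating $\Psi_z=x^2K/2$ and using $1+z=(1+\eta)(1-2x\eta^2-x\eta^3)/(1-x\eta^2)^2$, we get
\begin{equation}\label{eq:Psi}
\begin{split}
	\Psi(x,z)={}&\frac12\log(1+x\eta)-x(1-x)\log(1-x\eta^2)-\frac{x^2}2\log(1-2x\eta^2-x\eta^3)\\
	&+\frac{x^2z}2-\frac{x(1+x)\eta}2-\frac{3x^2\eta^2}4.
\end{split}
\end{equation}
When $z=-1$ we have $\eta=-1$, so that
\begin{equation}\label{eq:psi}
	\psi(x):=\Psi(x,-1)=\frac{(1-x)^2}2\log(1-x)+\frac x2-\frac{3x^2}4.
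\end{equation}

\paragraph{The coloured series.}

Let $\bx$ be the diagonal matrix with entries $x_1,\dots,x_q$, and let $\bw=(w_{ij})$ be a symmetric matrix, where $w_{ij}$ is the weight of an edge joining the colours $i$ and $j$.
Let $T(\bx,\bw)$ be the exponential series of coloured 3-connected planar graphs.
Let $H_{ij}(\bx,\bw)$ be the series of coloured 3-connected maps whose root goes from colour $i$ to colour $j$, with no weight on the root edge or its ends.
Define
\begin{equation*}
	(S_{ij})=\bw\bx\bw\,(I+\bx\bw)^{-1},\qquad K_{ij}=S_{ij}+H_{ij},\qquad
	\Psi(\bx,\bw)=2T(\bx,\bw)+\operatorname{tr}L(\bx\bw).
\end{equation*}
These are series in the $x_i$ with coefficients polynomial in the $w_{ij}$.
By Whitney's theorem and the identity $L'(w)=w^2/(2+2w)$, for fixed $\bx$ we have
\begin{equation}\label{eq:differentials}
	\dd T=\frac14\sum_{i,j}x_ix_jH_{ij}\,\dd w_{ij},\qquad
	\dd\operatorname{tr}L(\bx\bw)=\frac12\sum_{i,j}x_ix_jS_{ij}\,\dd w_{ij},
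\end{equation}
where the sums are over ordered pairs.

\begin{proposition}\label{prop:reduction}
	Suppose that $w_{ij}=-1$ for all $i\ne j$.
	Write $a_i=w_{ii}$, $\ox_i=x_i/f_i$ and $\oz_i=f_i(1+a_i)-1$.
	Then
	\begin{align}
		K_{ii}(\bx,\bw)&=1-f_i+f_i\,K(\ox_i,\oz_i),\label{eq:reductionK}\\
		\Psi(\bx,\bw)&=\psi(x_1+\dots+x_q)+\sum_{i=1}^q\Big(f_i^2\big(\Psi(\ox_i,\oz_i)-\psi(\ox_i)\big)+\frac{x_i^2}2(1-f_i)(1+a_i)\Big).\label{eq:reductionPsi}
	\end{align}
\end{proposition}

\begin{proof}
We apply Tutte's decompositions~\cite{T63} to the maps counted by $A_i$; for two colours the resulting equations are essentially those in~\cite{NRR22}.
Call a map 2-connected if it is loopless, has no cut vertex and has at least two edges.
Let $\mathbf{N}=(N_{jk})$ be the symmetric matrix of series of coloured 2-connected maps whose root goes from colour $j$ to colour $k$.
The root edge and its ends have no weight, and the other edges have weights
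\begin{equation*}
	\omega_{jj}=\nu_jM_j^2,\qquad \omega_{jk}=\beta M_jM_k\quad(j\ne k).
\end{equation*}
A map counted by $A_i$ is obtained from the block containing its root edge, which is a single edge or is 2-connected, by inserting a rooted map in each corner.
There is one corner for each end of an edge, so
\begin{equation}\label{eq:core2}
	A_i=M_i^2\,(1+N_{ii}).
\end{equation}
A 2-connected map deprived of its root edge is a non-empty sequence of parts placed in parallel.
Each part is a single edge, a series composition, or a 3-connected map without its root edge in which every edge is substituted.
The matrix $\mathbf{S}$ counting series compositions satisfies $\mathbf{S}=(\mathbf{N}-\mathbf{S})\bx\mathbf{N}$, as one sees by cutting at the first cut vertex, so its entries are $S_{jk}(\bx,\mathbf{N})$.
Hence
\begin{equation}\label{eq:core3}
	\frac1{1+N_{jk}}=1-\omega_{jk}-K_{jk}(\bx,\mathbf{N}).
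\end{equation}
For $j\ne k$ this reads
\begin{equation*}
	1+N_{jk}=\frac{1+y}{1+y-yM_jM_k-(1+y)K_{jk}(\bx,\mathbf{N})}.
\end{equation*}
The series $K_{jk}$ vanish at $\bx=0$, and the last denominator equals $1$ when all the $x_i$ and $\nu_i$ vanish.
So the system~\eqref{eq:core3} can be solved by iteration inside $\mathcal{R}$.

We may thus set $y=-1$, and then $N_{jk}=-1$ for $j\ne k$.
Put $a_i=N_{ii}$.
Let $\bar M$, $\bar A$ and $\bar N$ be the series for one colour, evaluated at $(x_i/f_i,f_i\nu_i)$.
By Lemma~\ref{lem:cancellation} and~\eqref{eq:core2},
\begin{equation*}
	1+a_i=\frac{f_i\bar A}{f_i^2\bar M^2}=\frac{1+\bar N}{f_i},
\end{equation*}
which means that $\bar N=\oz_i$.
Using~\eqref{eq:core3} first with $q$ colours and then with one colour, we obtain
\begin{equation*}
	1-K_{ii}(\bx,\mathbf{N})=\nu_iM_i^2+\frac1{1+a_i}
	=f_i\Big(f_i\nu_i\bar M^2+\frac1{1+\bar N}\Big)=f_i\big(1-K(\ox_i,\oz_i)\big).
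\end{equation*}
At $\bx=0$ we have $a_i=\nu_i+O(\nu_i^2)$, so the formal change of variables from $(x_i,\nu_i)_i$ to $(x_i,a_i)_i$ is invertible.
Therefore~\eqref{eq:reductionK} holds with the $a_i$ as indeterminates.
The coefficients of both sides are polynomials in the $a_i$, so these can then be given any values.

By~\eqref{eq:differentials} and~\eqref{eq:reductionK}, both sides of~\eqref{eq:reductionPsi} have derivative $x_i^2K_{ii}/2$ with respect to $a_i$.
When all the $a_i$ equal $-1$, every edge has weight $-1$ regardless of the colours, and both sides equal $\psi(x_1+\dots+x_q)$.
\end{proof}

\subsection{Counting 2- and 3-connected graphs with a flow}

\paragraph{Coloured networks.}

Give the edges of a coloured graph symmetric weights $y_{ij}$.
Let $B$ be the series of coloured planar blocks, and let $\mathbf{D}=(D_{ij})$ count coloured networks with unweighted poles of colours $i$ and $j$.
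The pieces in the decomposition behind~\eqref{eq:walsh} meet only at their poles, so their weights multiply once the colours of the poles are fixed.
With $\Theta_{ij}=S_{ij}+H_{ij}/2=(K_{ij}+S_{ij})/2$, this gives
\begin{equation}\label{eq:networks}
	1+D_{ij}=(1+y_{ij})\exp\Theta_{ij}(\bx,\mathbf{D}),\qquad
	\dd B=\frac12\sum_{i,j}x_ix_j\frac{1+D_{ij}}{1+y_{ij}}\,\dd y_{ij}.
\end{equation}
As in the uncoloured case~\cite{GN09,GNR13}, the second equation can be integrated:
\begin{equation}\label{eq:Bcoloured}
	B=T(\bx,\mathbf{D})+\operatorname{tr}L(\bx\mathbf{D})+\frac12\sum_{i,j}x_ix_j\big(D_{ij}-(1+D_{ij})\,\Theta_{ij}(\bx,\mathbf{D})\big).
\end{equation}
Indeed, both sides vanish when all the $y_{ij}$ do.
By~\eqref{eq:differentials} the differential of the right-hand side is $\frac12\sum x_ix_j(\dd D_{ij}-(1+D_{ij})\,\dd\Theta_{ij})$, and this is $\dd B$ by~\eqref{eq:networks}.

\paragraph{Specialising to flows.}

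From now on $q\ge2$ is fixed and $p=q-1$.
According to~\eqref{eq:flow} we take $x_i=x/q$ and $y_{ij}=q\delta_{ij}-1$, so that $B=B(x)=\sum b_nx^n/n!$; the single edge has weight $0$.
By~\eqref{eq:networks} we have $D_{ij}=-1$ for $i\ne j$, which is the hypothesis of Proposition~\ref{prop:reduction}.
By symmetry we can write $1+D_{ii}=q(1+d)$ for all $i$.
The matrix $\bx\mathbf{D}$ has the eigenvalue $xd$ once and the eigenvalue $x(1+d)$ with multiplicity $p$.

Treat $d$ for a moment as an independent variable, and set
\begin{equation}\label{eq:change}
	f=1-\frac{px}q,\qquad \ox=\frac{x}{qf},\qquad \oz=qf(1+d)-1,
	\qquad\text{so that}\quad \ox(1+\oz)=x(1+d).
\end{equation}
Then $S_{ii}$, $K_{ii}$, $\operatorname{tr}L$ and $T$ become, respectively,
\begin{align}
	\hat S(x,d)&=\frac{xd^2}{1+xd}+\frac{px(1+d)^2}{1+x(1+d)},\nonumber\\
	\hat K(x,d)&=1-f+fK(\ox,\oz),\nonumber\\
	\hat L(x,d)&=L(xd)+pL\big(x(1+d)\big),\nonumber\\
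	\hat T(x,d)&=\frac12\Big(qf^2\big(\Psi(\ox,\oz)-\psi(\ox)\big)+\frac{px^3(1+d)}{2q}+\psi(x)-\hat L(x,d)\Big).\label{eq:That}
\end{align}
The value $d=0$ corresponds to the weights in~\eqref{eq:flow}, hence $\sum t_nx^n/n!=\hat T(x,0)$.
Equations~\eqref{eq:networks} and~\eqref{eq:Bcoloured} say that the series $d=d(x)$ is the solution of
\begin{equation}\label{eq:d}
	\log(1+d)=\Theta(x,d),\qquad \Theta=\tfrac12\big(\hat K+\hat S\big),
\end{equation}
and that
\begin{equation}\label{eq:B}
	B(x)=\hat B\big(x,d(x)\big),\qquad \hat B(x,d)=\hat T+\hat L+\frac{x^2}2\big(d-(1+d)\log(1+d)\big).
\end{equation}
Together with~\eqref{eq:blocks}, this determines $b_n$, $c_n$ and $g_n$.
For later use, we note that by~\eqref{eq:differentials}
\begin{equation}\label{eq:stationary}
	\hat B_d=\frac{x^2}2\big(\Theta-\log(1+d)\big).
\end{equation}

\paragraph{Positivity.}

Write $\preceq$ for coefficientwise inequality, and write $\ox(x)$, $\oz(x)$ for the series obtained from~\eqref{eq:change} with $d=d(x)$.
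We claim that
\begin{equation}\label{eq:positivity}
	0\preceq d(x),\qquad p\preceq\oz(x),\qquad 0\preceq B'(x)\preceq \tfrac12\,x\,d(x).
\end{equation}
By~\eqref{eq:flow}, the total weight of a network whose poles both have colour $i$ is the flow polynomial of the multigraph obtained by identifying the poles.
It is thus non-negative.
The series $d(x)$ counts networks with non-adjacent poles, which gives the first inequality.
The series $\Theta(x,d(x))$ counts those among them that are not parallel compositions.
These include the paths with at least two edges, each of weight $p$.
Hence $\Theta(x,d(x))\succeq px/(1-x)\succeq-\log f$, and $1+\oz(x)=q\exp(\Theta+\log f)\succeq q$.
Finally, deleting a directed edge $e$ from a 2-connected graph $\g$ leaves a network counted by $d(x)$, of weight $F_{\g/e}(q)\ge F_\g(q)$.
If $\g$ has $n\ge3$ vertices then it has at least $2n$ directed edges, so $2xB'(x)\preceq x^2d(x)$.

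%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorems~\ref{th:main} and~\ref{th:polyhedra}}\label{sec:proofs}

We use two standard results from~\cite[Chapters IV and VI]{FS09}.
The first is Pringsheim's theorem: a series with non-negative coefficients is singular at its radius of convergence.
The second is the transfer theorem.
Suppose that a series $U(x)$ has radius of convergence $\phi$ and continues analytically to every point $x\ne\phi$ with $|x|=\phi$.
Suppose also that near $\phi$ it is an analytic function of $X=\sqrt{1-x/\phi}$, whose first non-zero term of odd degree is $U_5X^5$.
Then
\begin{equation*}
	[x^n]U(x)\sim\frac{U_5}{\Gamma(-5/2)}\,n^{-7/2}\phi^{-n}\qquad\text{as } n\to\infty.
\end{equation*}
We say in this case that $U$ is \emph{of type $5/2$ at $\phi$}.
Our series have non-negative coefficients, so the constant is automatically positive.
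The plan for Theorem~\ref{th:main} is that of~\cite{GN09,GNR13}: we must show, for every $q$, that no branch point appears before the singularity of 3-connected graphs is reached.

\paragraph{The uncoloured singularity.}

Define a function $r$ on $(0,\infty)$ by
\begin{equation}\label{eq:critical}
	z=\frac3{t(t+4)},\qquad r(z)=\frac{t^3(t+4)}{16(1+t)}\qquad(t>0),
	\qquad\text{so that}\quad (1+z)\,r(z)=\frac{t^2(t+3)}{16}.
\end{equation}
It is analytic with $r'<0$, and we set $r(0)=\infty$.
The first two parts of the next lemma are essentially known~\cite{BGW02}, and we include the short proof.

\begin{lemma}\label{lem:uncoloured}
	\begin{enumerate}
		\item[(i)] The series $K$ and $\Psi$ are analytic in $\Omega=\{(x,z)\colon |x|<r(|z|),\ |xz|<1\}$.
		\item[(ii)] Let $z_0>0$ and $Z=1-x/r(z)$. Near $(r(z_0),z_0)$ we have $\Psi=\Psi_0+\Psi_5Z^{5/2}$, where $\Psi_0$ and $\Psi_5$ are analytic in $(x,z)$ and $\Psi_5$ does not vanish.
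		\item[(iii)] Let $z_0\ge1$ and $0\le x_0\le r(z_0)$. Then $x_0z_0(1+z_0)<1/10$, and at $(x_0,z_0)$ we have $0\le K\le1/4$, $K_z\ge0$ and $xK_x\le1$. Moreover $|(1+z)K_z(x,z)|\le3/4$ whenever $|x|\le x_0$ and $|z|\le z_0$.
	\end{enumerate}
\end{lemma}

\begin{proof}
Eliminating $v$ in~\eqref{eq:MS} gives
\begin{equation}\label{eq:quartic}
	u=xz\big(1+z(1+u)^2\big)^2.
\end{equation}
Fix $z>0$ and regard $x$ as a function of $u>0$.
Its derivative is a positive multiple of $1-z(1+u)(3u-1)$, so it increases up to a non-degenerate maximum at $u=(1+t)/3$, with value $r(z)$.
Thus $u$, $v$ and $H$ are analytic for $0\le x<r(z)$.
Since $H$ and $T$ have non-negative coefficients, (i) follows from Pringsheim's theorem.

Near $(r(z_0),z_0)$, inversion at the maximum gives $u=u_0-u_1Z^{1/2}$, with $u_0,u_1$ analytic in $(x,z)$ and $u_1>0$.
Hence $P=P_0-P_1Z^{1/2}$ with $P_1>0$, and $E=E_0+E_1Z^{1/2}$ with $E_0>0$.
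By~\eqref{eq:dE} the derivative $E_z$ is bounded.
As $Z_z\ne0$, this forces $E_1=E_3Z$ with $E_3$ analytic.
Comparing the terms in $Z^{1/2}$ in $zE_z=E/P$ gives $\frac32zZ_zE_3=E_0P_1/P_0^2\ne0$ when $Z=0$.
Integrating $\Psi_z=x^2K/2$ proves (ii).

If $z_0\ge1$ then $t<2/3$, so
\begin{equation*}
	x_0z_0(1+z_0)\le\frac{3t(t+3)}{16(t+4)}<\frac1{10}.
\end{equation*}
We have two expressions for $K_z$:
\begin{equation*}
	K_z=1-\frac1{(1+xz)^2}+H_z=\frac1{(1+z)^2}-\frac{E}{zP}.
\end{equation*}
For positive arguments they show that $0\le H_z\le K_z\le(1+z)^{-2}$ and that $K_z$ increases with $z$.
Hence $0\le K\le zK_z\le1/4$.
Then $E<1$ by~\eqref{eq:K}, and $xK_x=uE/P\le1$.
For complex arguments we use
\begin{equation}\label{eq:elementary}
	\big|1-(1+w)^{-2}\big|\le(1-|w|)^{-2}-1\le2.4\,|w|\qquad\text{for } |w|\le1/10.
\end{equation}
It gives $|(1+z)K_z|\le(1+z_0)\big(2.4\,x_0z_0+H_z(x_0,z_0)\big)\le0.24+0.5$.
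\end{proof}

\paragraph{Networks.}

Since $\Theta(0,d)=0$, Equation~\eqref{eq:d} and the implicit function theorem show that $d(x)$ is analytic at $0$.
Let $R>0$ be the supremum of the $x>0$ at which the series $d(x)$ and $\ox(x)$ converge and $\ox(x)<r(\oz(x))$.
By~\eqref{eq:positivity} these conditions hold on all of $[0,R)$, and there $\oz\ge p\ge1$.
Lemma~\ref{lem:uncoloured}(iii) gives
\begin{equation}\label{eq:small}
	px(1+d)\le\ox\oz(1+\oz)<\frac1{10},\qquad\text{and so}\qquad 1-f\le\frac1{20},\qquad R\le\frac1{10p}.
\end{equation}
It follows that $(\ox(x),\oz(x))\in\Omega$ for $|x|<R$, and that~\eqref{eq:d} and~\eqref{eq:B} hold in this disc as identities between analytic functions.
On $[0,R)$ we have $\hat K\le1/20+1/4$ and $\hat S\le(1+2d)/10$.
Thus $\log(1+d)\le1/5+d/10$.
This inequality fails at $d=3/10$, so by continuity and monotone convergence
\begin{equation*}
	d(R)\le3/10.
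\end{equation*}
In particular the series $d(x)$ is continuous on the closed disc $|x|\le R$.

Next we compute
\begin{equation*}
	2(1+d)\,\Theta_d=f(1+\oz)K_z(\ox,\oz)+(1+d)\Big(1-\frac1{(1+xd)^2}\Big)+p(1+d)\Big(1-\frac1{(1+x(1+d))^2}\Big).
\end{equation*}
On the closed disc we have $|\ox(x)|\le\ox(R)$, $|\oz(x)|\le\oz(R)$ and $|d(x)|\le d(R)$.
By Lemma~\ref{lem:uncoloured}(iii), \eqref{eq:elementary} and~\eqref{eq:small},
\begin{equation}\label{eq:contraction}
	\big|(1+d)\,\Theta_d\big|\le\frac12\Big(\frac{21}{20}\cdot\frac34+\frac{13}{10}\cdot2.4\cdot\frac2{10}\Big)<\frac34
	\qquad\text{at } (x,d(x)),\ |x|\le R.
\end{equation}
So the implicit function theorem continues $d(x)$, and with it $B(x)$, to every point of the circle $|x|=R$ at which $(\ox,\oz)\in\Omega$.
This covers all $x\ne R$, since then $|\ox(x)|=|x|/|q-px|<\ox(R)$.
If it also covered $x=R$, Pringsheim's theorem would contradict the maximality of $R$.
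Therefore
\begin{equation}\label{eq:atR}
	\ox(R)=r\big(\oz(R)\big).
\end{equation}

We also need to bound $d'$.
For $0\le x<R$ we have $x\hat S_x\le\hat S\le0.16$ and
\begin{equation*}
	x\hat K_x=(1-f)\big(1-K-(1+\oz)K_z\big)+\ox K_x\le1.05,
\end{equation*}
where $K$ and its derivatives are evaluated at $(\ox,\oz)$.
Differentiating~\eqref{eq:d} gives
\begin{equation*}
	xd'(x)=\frac{(1+d)\,x\Theta_x}{1-(1+d)\,\Theta_d}\le4\cdot1.3\cdot0.605<4.
\end{equation*}
By the last inequality in~\eqref{eq:positivity},
\begin{equation}\label{eq:Bsecond}
	RB''(R)\le\frac R2\big(d(R)+Rd'(R)\big)<1.
\end{equation}

\paragraph{2-connected graphs.}

Let $Z(x,d)=1-\ox/r(\oz)$.
By~\eqref{eq:That}, \eqref{eq:atR} and Lemma~\ref{lem:uncoloured}(ii), near the point $(R,d(R))$ we have
\begin{equation*}
	\hat B=V+hZ^{5/2},\qquad \hat B_d=V_d+kZ^{3/2},
\end{equation*}
where $V$, $h$ and $k$ are analytic in $(x,d)$ and $h\ne0$.
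By~\eqref{eq:stationary} and~\eqref{eq:contraction}, at that point $V_d=0$ and $V_{dd}\ne0$.
Let $d^*(x)$ be the analytic solution of $V_d=0$ with $d^*(R)=d(R)$, and put $X=\sqrt{1-x/R}$.

As $x$ increases to $R$, the derivative of $\ox(x)$ has a positive limit and that of $\oz(x)$ has a finite non-negative limit.
Since $r'<0$, we have $Z(x,d(x))\sim\kappa X^2$ for some $\kappa>0$.
The equation $\hat B_d(x,d(x))=0$ then gives $d(x)-d^*(x)=O(X^3)$, and consequently $Z(x,d^*(x))=\kappa X^2+O(X^4)$.
Substitute $d=d^*(x)+X^3\varepsilon$ into $\hat B_d=0$ and divide by $X^3$.
For bounded $\varepsilon$ and small $X$ we obtain an equation, analytic in $(X,\varepsilon)$, of the form
\begin{equation*}
	V_{dd}\,\varepsilon+k\,\kappa^{3/2}+O(X)=0,
\end{equation*}
with $V_{dd}$ and $k$ evaluated at $(R,d(R))$.
Its unique bounded solution $\varepsilon$ is analytic in $X$, and hence so are $d(x)$ and $B(x)$.
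Since $V_d$ vanishes at $d^*$, we have $V(x,d(x))=V(x,d^*(x))+O(X^6)$, and thus
\begin{equation*}
	B(x)=V\big(x,d^*(x)\big)+h\big(R,d(R)\big)\,\kappa^{5/2}X^5+O(X^6).
\end{equation*}
The first term is analytic in $x$.
So $B$ is of type $5/2$ at $R$, which gives the estimate for $b_n$.

\paragraph{Connected and arbitrary graphs.}

By~\eqref{eq:blocks}, the series $C^\bullet(x)=xC'(x)$ is the inverse of $\varphi(w)=we^{-B'(w)}$.
By~\eqref{eq:Bsecond} we have $\varphi'>0$ on $[0,R]$.
Hence $C^\bullet$ is analytic on $[0,\rho)$, where
\begin{equation}\label{eq:rho}
	\gamma^{-1}=\rho=Re^{-B'(R)},\qquad B'(R)=\hat B_x\big(R,d(R)\big).
\end{equation}
By Pringsheim's theorem $C^\bullet$ converges for $|x|<\rho$, and $C^\bullet(\rho)=R$.
The coefficients of $x$, $x^3$ and $x^4$ in $C^\bullet$ are positive, because of the isolated vertex and the cycles.
So if $|x|=\rho$ and $x\ne\rho$ then $|C^\bullet(x)|<R$.
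It follows that $|C^\bullet B''(C^\bullet)|<1$ there, and $C^\bullet$ continues analytically to $x$.

For $w=R(1-X^2)$ we have $\varphi(w)=\rho(1-\kappa_2X^2+\kappa_3X^3+\cdots)$, with $\kappa_2=1-RB''(R)>0$ and $\kappa_3\ne0$.
Inverting, $C^\bullet$ is an analytic function of $\sqrt{1-x/\rho}$ whose first non-zero term of odd degree has degree three.
By integration $C$ is of type $5/2$ at $\rho$, and then so is $G=e^C$.
This completes the proof of Theorem~\ref{th:main}.
\qed

\paragraph{Note.}

The constant $R$ is found from an equation in one variable.
By~\eqref{eq:atR}, the point $(\ox,\oz)$ is equal to $(r(z),z)$ in~\eqref{eq:critical} for some $t>0$, and there $E=16/((1+t)(t+4)^2)$.
By~\eqref{eq:change} and~\eqref{eq:d},
\begin{equation}\label{eq:constants}
\begin{gathered}
	R=\frac{q\ox}{1+p\ox},\qquad 1+d=\frac{(1+\oz)(1+p\ox)}q,\\
	2\log(1+d)=\hat S(R,d)+1-\frac1{q(1+d)}-\frac{16}{(1+p\ox)(1+t)(t+4)^2}.
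\end{gathered}
\end{equation}
The relevant root $t$ is the smallest positive one with $d\le3/10$.
Indeed, a smaller one would give a solution $(x_1,d_1)$ of~\eqref{eq:d} with $x_1<R$ and $d(x_1)<d_1\le3/10$.
But the bound~\eqref{eq:contraction} holds, with the same proof, at $(x_1,d)$ for all $d\in[d(x_1),d_1]$, so $\log(1+d)-\Theta(x_1,d)$ is strictly increasing on this interval.
For $q=2$ one finds $t\approx0.59787$, $R\approx0.07402$, $d(R)\approx0.0859$ and $B'(R)\approx0.00299$.

\paragraph{3-connected graphs.}

We turn to Theorem~\ref{th:polyhedra}, and study $U(x)=\hat T(x,0)$.
Now $\ox=x/(q-px)$ and $\oz=p(1-x)$, so that $\ox(1+\oz)=x$.
By~\eqref{eq:That}, $U$ differs from $\frac12qf^2\Psi(\ox,\oz)$ by a function analytic in $|x|<1$.

Let $Q(t)=t(t+4)(16-3t^2-t^3)$.
On the half-disc $\mathcal{H}=\{t\colon \operatorname{Re}t\ge0,\ |t|\le7/8\}$ we have
\begin{equation*}
	\operatorname{Re}Q'(t)=\operatorname{Re}\big(64+32t-36t^2-28t^3-5t^4\big)\ge64-36|t|^2-28|t|^3-5|t|^4>0.
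\end{equation*}
As $\mathcal{H}$ is convex, $Q$ is injective on it.
Since $Q(0)=0$ and $Q(3/4)>48$, the root $\tau$ of $Q=48/p$ is simple and lies in $(0,3/4)$.
In particular $\sigma<1/7$.

For $0\le x<1$, write $\oz=3/(t(t+4))$ with $t>0$.
Then $t$ increases with $x$, starting from a value below $2/3$, and by~\eqref{eq:critical}
\begin{equation*}
	1-\frac{\ox}{r(\oz)}=1-\frac{16x}{t^2(t+3)}=\frac{48/p-Q(t)}{t^3(t+3)(t+4)}.
\end{equation*}
This function of $x$ equals $1$ at $x=0$, and stays positive up to a simple zero at $t=\tau$, that is, at $x=\sigma$.
By Lemma~\ref{lem:uncoloured}, $U$ is analytic on $[0,\sigma)$, and near $\sigma$ it is of the form $U_0(x)+U_5(x)(1-x/\sigma)^{5/2}$, with $U_0,U_5$ analytic and $U_5(\sigma)\ne0$.
Since $U$ has non-negative coefficients, its radius of convergence is $\sigma$, and $U''$ is bounded in the disc $|x|<\sigma$.

It remains to exclude other singularities of modulus $\sigma$.
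The function $u=u(\ox,\oz)$ is a root of the quartic~\eqref{eq:quartic}, whose leading coefficient $\ox\oz^3$ is non-zero for $0<|x|\le\sigma$.
Suppose that for such an $x$ the quartic has a multiple root $u$.
Then $\oz(1+u)(3u-1)=1$, and with $t=3u-1$ the computation leading to~\eqref{eq:critical} gives
\begin{equation*}
	x=\frac{t^2(t+3)}{16},\qquad t(t+4)=\zeta,\qquad\text{where }\ \zeta=\frac3{p(1-x)}.
\end{equation*}
Hence $Q(t)=48/p$.
Since $|x|<1/7$ we have $\operatorname{Re}\zeta>0$ and $|\zeta|<7/2$.
Now $t=-2\pm\sqrt{4+\zeta}$, where the square root has real part larger than $2$.
The minus sign would give $\operatorname{Re}t<-4$ and $|x|>1$.
So $\operatorname{Re}t>0$ and $|t|=|\zeta|/|t+4|<7/8$.
Thus $t\in\mathcal{H}$, which forces $t=\tau$ and $x=\sigma$.
Therefore $u$ continues analytically to every point $x_0\ne\sigma$ of the circle $|x|=\sigma$.

Finally, $f$ and $f\ox$ are linear in $x$, and $\eta(\ox,\oz)$ lies in the field $\mathbb{C}(x,u)$.
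By~\eqref{eq:Psi}, the function $f^2\Psi(\ox,\oz)$ is an element of this field plus three logarithms of such elements, each multiplied by a polynomial in $x$ of degree at most two.
The field is closed under differentiation, so it contains the third derivative of $f^2\Psi(\ox,\oz)$.
Hence $U'''$ is meromorphic at $x_0$.
A pole is impossible because $U''$ is bounded in the disc.
So $U$ is of type $5/2$ at $\sigma$, and Theorem~\ref{th:polyhedra} follows.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remarks}\label{sec:conclude}

Proposition~\ref{prop:reduction} allows a different weight for each colour, which gives finer information on parities.
Take $q=2$, $y_{11}=y_{22}=1$, $y_{12}=-1$, $x_1=x(1+\lambda)/2$ and $x_2=x(1-\lambda)/2$.
After summing over colourings, a vertex has weight $x$ if its degree is even and $\lambda x$ if it is odd.
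Equations~\eqref{eq:reductionK}, \eqref{eq:reductionPsi}, \eqref{eq:networks} and~\eqref{eq:Bcoloured} then give an elementary system counting 2-connected planar graphs by their number of vertices of odd degree.
We have not carried out its singularity analysis.

The cancellation requires the bichromatic weight to be exactly $-1$, so we cannot add a variable marking edges.
The enumeration of Eulerian planar graphs by vertices and edges is therefore not covered by our method.
For the same reason Theorem~\ref{th:polyhedra} does not isolate triangulations, which were the subject of Tutte's original question.

Finally, Equation~\eqref{eq:psi} can be written as $\psi(x)=-\sum_{n\ge3}(n-3)!\,x^n/n!$.
Up to sign, $(n-3)!$ is the Euler characteristic of the moduli space of spheres with $n$ marked points, and such Euler characteristics are classically expressed as alternating sums over maps~\cite{HZ86}.
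The treatment of bundles in Lemma~\ref{lem:cancellation} makes little use of planarity.
It would be interesting to extend it to other surfaces, and to count Eulerian graphs of fixed genus.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{BG11}
E.~A. Bender and Z.~Gao.
Asymptotic enumeration of labelled graphs by genus.
\emph{Electron. J. Combin.}, 18(1):P13, 2011.

\bibitem{BGW02}
E.~A. Bender, Z.~Gao, and N.~C. Wormald.
The number of labeled 2-connected planar graphs.
\emph{Electron. J. Combin.}, 9(1):R43, 2002.

\bibitem{BBM11}
O.~Bernardi and M.~Bousquet-M\'elou.
Counting colored planar maps: algebraicity results.
\emph{J. Combin. Theory Ser. B}, 101:315--377, 2011.

\bibitem{BBM17}
O.~Bernardi and M.~Bousquet-M\'elou.
Counting coloured planar maps: differential equations.
\emph{Comm. Math. Phys.}, 354:31--84, 2017.

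\bibitem{BKLM07}
M.~Bodirsky, M.~Kang, M.~L\"offler, and C.~McDiarmid.
Random cubic planar graphs.
\emph{Random Structures Algorithms}, 30:78--94, 2007.

\bibitem{FS09}
P.~Flajolet and R.~Sedgewick.
\emph{Analytic Combinatorics}.
Cambridge University Press, 2009.

\bibitem{GN09}
O.~Gim\'enez and M.~Noy.
Asymptotic enumeration and limit laws of planar graphs.
\emph{J. Amer. Math. Soc.}, 22:309--329, 2009.

\bibitem{GNR13}
O.~Gim\'enez, M.~Noy, and J.~Ru\'e.
Graph classes with given 3-connected components: asymptotic enumeration and random graphs.
\emph{Random Structures Algorithms}, 42:438--479, 2013.

\bibitem{HZ86}
J.~Harer and D.~Zagier.
The Euler characteristic of the moduli space of curves.
\emph{Invent. Math.}, 85:457--485, 1986.

\bibitem{MS68}
R.~C. Mullin and P.~J. Schellenberg.
The enumeration of $c$-nets via quadrangulations.
\emph{J. Combin. Theory}, 4:259--276, 1968.

\bibitem{NRR19}
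M.~Noy, C.~Requil\'e, and J.~Ru\'e.
Enumeration of labelled 4-regular planar graphs.
\emph{Proc. London Math. Soc.}, 119:358--378, 2019.

\bibitem{NRR22}
M.~Noy, C.~Requil\'e, and J.~Ru\'e.
Enumeration of rooted 3-connected bipartite planar maps.
arXiv:2202.13929, 2022.

\bibitem{R62}
R.~C. Read.
Euler graphs on labelled nodes.
\emph{Canad. J. Math.}, 14:482--486, 1962.

\bibitem{T54}
W.~T. Tutte.
A contribution to the theory of chromatic polynomials.
\emph{Canad. J. Math.}, 6:80--91, 1954.

\bibitem{T63}
W.~T. Tutte.
A census of planar maps.
\emph{Canad. J. Math.}, 15:249--271, 1963.

\bibitem{T95}
W.~T. Tutte.
Chromatic sums revisited.
\emph{Aequationes Math.}, 50:95--134, 1995.

\bibitem{V12}
V.~A. Voblyi.
Enumeration of labeled bicyclic and tricyclic Eulerian graphs.
\emph{Math. Notes}, 92:619--623, 2012.

\bibitem{VM14}
V.~A. Voblyi and A.~K. Meleshko.
The number of labeled block-cactus graphs.
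\emph{J. Appl. Ind. Math.}, 8:422--427, 2014.

\bibitem{W82}
T.~R.~S. Walsh.
Counting labelled three-connected and homeomorphically irreducible two-connected graphs.
\emph{J. Combin. Theory Ser. B}, 32:1--11, 1982.

\end{thebibliography}

\end{document}
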